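\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sym}{\mathbb{S}}
\newcommand{\rh}{\widetilde{H}}

\title{Records and the Connectivity of Random Permutation Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_\pi$ be the simplicial complex of increasing subsequences of a uniformly random permutation $\pi$ of $\{1,\ldots,n\}$, and let $p_r(n)$ be the probability that $X_\pi$ fails to be $r$-connected. Meshulam and Moyal proved that for fixed $r$ the order of $p_r(n)$ lies between $(\log n)^r/n$ and $(\log n)^{2r}/n$. We give a short proof of their theorem, explicit constants included, by counting left-to-right minima. The same proof removes the gap between the two exponents and gives
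\[
p_r(n)=\Theta\left(\frac{(\log n)^r}{n}\right).
\]
\end{abstract}

\section{Introduction}
\label{s:intro}

Write $[n]=\{1,\ldots,n\}$ and let $\sym_n$ be the set of permutations of $[n]$. Each $\pi\in\sym_n$ orders $[n]$ partially by the rule that $i\preceq j$ when $i\le j$ and $\pi(i)\le\pi(j)$. The chains of this order are the simplices of the \emph{permutation complex} $X_\pi$. Przytycki and Silvero \cite{PS18} and Chacholski, Levi and Meshulam \cite{CLM20} showed that these complexes have the homotopy types of wedges of spheres.

A space is \emph{$(-1)$-connected} if it is nonempty. For $r\ge0$ it is \emph{$r$-connected} if it is nonempty and path connected, and its homotopy groups vanish in dimensions $1,\ldots,r$. Choose $\pi\in\sym_n$ uniformly and set
\[
p_r(n)=\Pr\left[X_\pi \text{ is not $r$-connected}\right].
\]
The complex of the empty permutation is empty, so $p_r(0)=1$ for all $r\ge-1$. Also $p_{-1}(n)=0$ for $n\ge1$. Put $c_r=\sum_{0\le i<r}1/i!$, so that $c_0=0$. Meshulam and Moyal proved the following bounds.

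\begin{theorem}[{\cite[Theorem 1.3]{MM24}}]
\label{t:mm}
For $r\ge0$ and $n\ge1$,
\begin{itemize}
\item[(i)] $\displaystyle p_r(n)\le 40^{r+1}\frac{(\log 3n)^{2r}}{n}$;
\item[(ii)] $\displaystyle p_r(n)\ge\frac{1}{r!}\frac{(\log n)^r}{n}-c_r\frac{(\log n)^{r-1}}{n}$.
\end{itemize}
\end{theorem}

\noindent
In (ii) the pair $(r,n)=(0,1)$, for which the right side is undefined, is understood to be excluded. Let $h_n=\sum_{j=1}^n 1/j$. We shall prove a stronger statement.

\begin{theorem}
\label{t:main}
Let $r\ge0$.
\begin{itemize}
\item[(i)] If $n\ge1$ then $\displaystyle p_r(n)\le\frac{4\,(9h_n)^r}{n+1}$.
\item[(ii)] If $n\ge2$ then $\displaystyle p_r(n)\ge\frac{1}{r!}\frac{h_n^r}{n}-c_r\frac{h_n^{r-1}}{n}$.
\end{itemize}
\end{theorem}

Theorem \ref{t:mm} follows at once. For (i), use $1\le h_n\le\log 3n$. For (ii), the case $r=0$ is the same in both theorems. If $r\ge1$, the function $x^{r-1}(x/r!-c_r)$ is nonpositive on $[0,r!c_r]$ and increasing on $[r!c_r,\infty)$. So either the bound in Theorem \ref{t:mm}(ii) is nonpositive, as it is for $n=1$, or it follows from $h_n\ge\log n$. Theorem \ref{t:main} also shows that $p_r(n)=\Theta((\log n)^r/n)$ for fixed $r$, which answers the first question in \cite[Section 6]{MM24}.

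The upper bound in \cite{MM24} comes from covering $X_\pi$ by the cones over the minimal elements of the order. The nerve theorem leads to a union bound over all pairs of minimal elements. This is evaluated in a continuous model, through a four-dimensional integral and estimates for sums of reciprocal binomial coefficients. We keep the cover, but attach the cones one at a time from left to right, so that only consecutive minimal elements interact. The union bound then has one term for each position, and its terms are found by counting subsets of $[n]$ according to their second smallest element.

Attaching a cone along a subcomplex of another cone is also the step behind the homotopy decomposition in \cite{CLM20} (see also \cite{PS18}). The reduction to consecutive minimal elements is familiar from monomial ideals in two variables \cite[Chapter 3]{MS05}. For the lower bound we follow the recursion and induction of \cite[Section 5]{MM24}, with harmonic numbers in place of logarithms. No result of these works is assumed. The only outside tools are the theorems of van Kampen, Mayer--Vietoris and Hurewicz.

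Section \ref{s:crit} contains a recursive criterion for $r$-connectivity (Proposition \ref{p:crit}). In Section \ref{s:est} we turn it into a two-sided recursion for $p_r(n)$ and estimate the coefficients (Propositions \ref{p:rec} and \ref{p:est}). The two parts of Theorem \ref{t:main} are deduced in Sections \ref{s:upper} and \ref{s:lower}, and Section \ref{s:con} lists some remaining questions.

\section{A Criterion for $r$-Connectivity}
\label{s:crit}

We use reduced integral homology, so $\rh_{-1}(K)=0$ exactly when $K$ is nonempty. The following gluing lemma is standard, see \cite[Lemma 10.3]{Bjorner95}.

\begin{claim}
\label{c:glue}
Let $r\ge0$. If the simplicial complexes $A$ and $B$ are $r$-connected and $A\cap B$ is $(r-1)$-connected, then $A\cup B$ is $r$-connected.
\end{claim}

\begin{proof}
This is clear for $r=0$. For $r\ge1$ the union is simply connected by van Kampen's theorem, and its reduced homology vanishes up to dimension $r$ by Mayer--Vietoris. Now apply the Hurewicz theorem.
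\end{proof}

Fix $n\ge1$ and $\pi\in\sym_n$, and let $v_k=\min\{\pi(1),\ldots,\pi(k)\}$. Call a position $k\ge2$ a \emph{record} if $\pi(k)<v_{k-1}$. Let $X_\pi[S]$ be the subcomplex induced on $S\subset[n]$, and for a record $k$ define
\[
Q_k=\{\ell>k:\pi(\ell)>v_{k-1}\},\qquad Y_k=X_\pi[Q_k].
\]
Then $Y_k$ is isomorphic to $X_\sigma$, where $\sigma\in\sym_{|Q_k|}$ lists the relative order of the values of $\pi$ on $Q_k$.

\begin{proposition}
\label{p:crit}
For $r\ge0$ the following are equivalent.
\begin{itemize}
\item[(a)] $X_\pi$ is $r$-connected.
\item[(b)] $\rh_i(X_\pi)=0$ for all $i\le r$.
\item[(c)] $Y_k$ is $(r-1)$-connected for every record $k$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X_k=X_\pi[\{\ell:\pi(\ell)\ge v_k\}]$ and $C_k=X_\pi[\{\ell:\ell\succeq k\}]$. Then $C_k$ is a cone with apex $k$, and
\[
C_1=X_1\subset X_2\subset\cdots\subset X_n=X_\pi .
\]
If $k\ge2$ is not a record then $X_k=X_{k-1}$. If $k$ is a record then
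\begin{equation}
\label{e:glue}
X_k=X_{k-1}\cup C_k,\qquad X_{k-1}\cap C_k=Y_k.
\end{equation}
Indeed, let $\ell$ be the least element of a chain that lies in $X_k$ but not in $X_{k-1}$. Then $\pi(k)\le\pi(\ell)<v_{k-1}$, so $\ell\ge k$ and the chain lies in $C_k$. The rest of (\ref{e:glue}) is immediate from the definitions. Claim \ref{c:glue}, applied at each record in turn, now gives (c)$\Rightarrow$(a). The implication (a)$\Rightarrow$(b) holds by the Hurewicz theorem.

We prove (b)$\Rightarrow$(c) by induction on $r$, for all permutations at once. If $k$ is a record and $j=\pi^{-1}(v_{k-1})$, then $Y_k\subset C_j\subset X_{k-1}$. Hence the inclusion of $Y_k$ in $X_{k-1}$ induces zero in reduced homology, and the Mayer--Vietoris sequence of (\ref{e:glue}) breaks into exact sequences
\[
0\longrightarrow\rh_i(X_{k-1})\longrightarrow\rh_i(X_k)\longrightarrow\rh_{i-1}(Y_k)\longrightarrow0 .
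\]
Thus every $\rh_i(X_k)$ embeds in $\rh_i(X_\pi)$, and (b) implies that $\rh_i(Y_k)=0$ for all $i\le r-1$. In particular $Y_k$ is nonempty, which settles the case $r=0$. For $r\ge1$, apply (b)$\Rightarrow$(c)$\Rightarrow$(a) with $r-1$ in place of $r$ to the permutation complex $Y_k$.
\end{proof}

\begin{example}
The permutation $\pi=3254176$ considered in \cite{MM24} has records $2$ and $5$. Here $Y_2$ is a $4$-cycle and $Y_5$ consists of two points. So $X_\pi$ is connected but not simply connected.
\end{example}

\section{The Recursion and Its Coefficients}
\label{s:est}

Fix $n\ge2$ and let $\pi\in\sym_n$ be uniform. For $2\le k\le n$ and $0\le m\le n-k$ let
\[
w_k(m)=\Pr\left[k\text{ is a record and }|Q_k|=m\right].
\]

\begin{proposition}
\label{p:rec}
For $r\ge0$,
\begin{equation}
\label{e:rec}
\sum_{m=0}^{n-2}w_2(m)\,p_{r-1}(m)\ \le\ p_r(n)\ \le\ \sum_{k=2}^n\sum_{m=0}^{n-k}w_k(m)\,p_{r-1}(m).
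\end{equation}
\end{proposition}

\begin{proof}
Let $E_k$ be the event that $k$ is a record and $Y_k$ is not $(r-1)$-connected. The values $\pi(1),\ldots,\pi(k)$ determine whether $k$ is a record. If it is, they also determine the set $\pi(Q_k)$, which consists of the unused values above $v_{k-1}$. Given $\pi(1),\ldots,\pi(k)$, the elements of this set appear in uniformly random order. Therefore $\Pr[E_k]=\sum_m w_k(m)p_{r-1}(m)$. By Proposition \ref{p:crit}, $p_r(n)=\Pr[E_2\cup\cdots\cup E_n]$, which lies between $\Pr[E_2]$ and $\sum_k\Pr[E_k]$.
\end{proof}

The coefficients have a closed form. Position $k$ is a record with probability $1/k$, independently of the uniformly random $k$-set $\{\pi(1),\ldots,\pi(k)\}$. When it is a record, $v_{k-1}$ is the second smallest element $v$ of this set. Exactly $k-2$ of the $n-v$ larger values have been used, so $|Q_k|=n-v-k+2$. Since $(v-1)\binom{n-v}{k-2}$ of the $k$-subsets of $[n]$ have second smallest element $v$,
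\begin{equation}
\label{e:w}
w_k(m)=\frac{(v-1)\binom{n-v}{k-2}}{k\binom nk},\qquad\text{where } v=n-k-m+2 .
\end{equation}
Using $k\binom nk=(n-k+1)\binom n{k-1}$, we note two special cases:
\begin{equation}
\label{e:special}
w_2(m)=\frac1n\left(1-\frac{m}{n-1}\right),\qquad w_k(0)=\binom{n}{k-1}^{-1}.
\end{equation}

\begin{proposition}
\label{p:est}
$\displaystyle\sum_{k=2}^n\sum_{m=0}^{n-k}\frac{w_k(m)}{m+1}\le\frac{9h_n}{n+1}$.
\end{proposition}

\begin{proof}
As $w_2(m)\le1/n$, the terms with $k=2$ contribute at most $h_n/n$. Let $k\ge3$. In the notation of (\ref{e:w}) we have $\frac1{m+1}\binom{n-v}{k-2}=\frac1{k-2}\binom{n-v}{k-3}$. Moreover, $(v-1)\binom{n-v}{k-3}$ counts the $(k-1)$-subsets of $[n]$ with second smallest element $v$. Summing over $v$ therefore gives
\[
\sum_{m=0}^{n-k}\frac{w_k(m)}{m+1}\le\frac{\binom n{k-1}}{(k-2)\,k\binom nk}
=\frac1{(k-2)(n-k+1)}=\frac1{n-1}\left(\frac1{k-2}+\frac1{n-k+1}\right).
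\]
The whole sum is thus at most $3h_n/(n-1)$, and $n+1\le3(n-1)$.
\end{proof}

\section{The Upper Bound}
\label{s:upper}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
The bound is at least $1$ when $n\le3$, so let $n\ge4$. We use induction on $r$. For $r=0$ only the terms with $m=0$ survive in (\ref{e:rec}), and (\ref{e:special}) gives
\[
p_0(n)\le\sum_{j=1}^{n-1}\binom nj^{-1}\le\frac2n+(n-3)\binom n2^{-1}=\frac{4(n-2)}{n(n-1)}\le\frac4{n+1}.
\]
Let $r\ge1$. By the induction hypothesis, and because $p_{r-1}(0)=1$, we have $p_{r-1}(m)\le4(9h_n)^{r-1}/(m+1)$ for all $0\le m\le n$. Propositions \ref{p:rec} and \ref{p:est} now yield
\[
p_r(n)\le4(9h_n)^{r-1}\sum_{k=2}^n\sum_{m=0}^{n-k}\frac{w_k(m)}{m+1}\le\frac{4\,(9h_n)^r}{n+1}.\qedhere
\]
\end{proof}

\section{The Lower Bound}
\label{s:lower}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Put $\theta_m=\max\{0,1-\frac m{n-1}\}$. In the left side of (\ref{e:rec}) the term with $m=0$ equals $1/n$. Hence, by (\ref{e:special}),
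\begin{equation}
\label{e:low}
n\,p_r(n)\ge1+\sum_{m=2}^n\theta_m\,p_{r-1}(m).
\end{equation}
This proves the case $r=0$, and we continue by induction on $r$. Let $r\ge1$ and $2\le m\le n$. The mean value theorem gives $h_m^r-h_{m-1}^r\le r\,h_m^{r-1}/m$. Using this, the induction hypothesis and $1-\frac m{n-1}\le\theta_m\le1$, we get
\begin{align*}
\theta_m\,p_{r-1}(m)
&\ge\left(\frac1m-\frac1{n-1}\right)\frac{h_m^{r-1}}{(r-1)!}-c_{r-1}\frac{h_m^{r-2}}{m}\\
&\ge\frac{h_m^r-h_{m-1}^r}{r!}-\frac{h_n^{r-1}}{(n-1)(r-1)!}-c_{r-1}\frac{h_n^{r-2}}{m}.
\end{align*}
(For $r=1$ the last term of each line is zero.) When we substitute into (\ref{e:low}), the first terms telescope and
\[
n\,p_r(n)\ge1+\frac{h_n^r-1}{r!}-\left(\frac1{(r-1)!}+c_{r-1}\right)h_n^{r-1}\ge\frac{h_n^r}{r!}-c_r\,h_n^{r-1}.\qedhere
\]
\end{proof}

\section{Concluding Remarks}
\label{s:con}

Theorem \ref{t:main} determines the order of $p_r(n)$ for each fixed $r$. Two questions are not addressed by the argument above.
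\begin{itemize}
\item
Does $n\,p_r(n)/(\log n)^r$ converge as $n\to\infty$, and to what value? For $r=0$ the limit is $2$ \cite{MM24}. In general Theorem \ref{t:main} places all limit points in $[1/r!,\,4\cdot9^r]$.
\item
Meshulam and Moyal also ask about the order complex of $n$ random points in $[0,1]^d$. Proposition \ref{p:crit} relies on the fact that minimal points in the plane form a staircase, so that each new cone meets the earlier ones inside a single cone. This fails for $d\ge3$, where the nerve approach of \cite{MM24} may be the better starting point.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{Bjorner95}
A. Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Vol.~2, Elsevier, Amsterdam, 1995, 1819--1872.

\bibitem{CLM20}
W. Chacholski, R. Levi and R. Meshulam, On the topology of complexes of injective words, \emph{J. Appl. Comput. Topol.} \textbf{4} (2020), 29--44.

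\bibitem{MM24}
R. Meshulam and O. Moyal, Topological connectivity of random permutation complexes, arXiv:2406.19022 (2024).

\bibitem{MS05}
E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Graduate Texts in Mathematics 227, Springer, New York, 2005.

\bibitem{PS18}
J. H. Przytycki and M. Silvero, Homotopy type of circle graph complexes motivated by extreme Khovanov homology, \emph{J. Algebraic Combin.} \textbf{48} (2018), 119--156.

\end{thebibliography}

\end{document}
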